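# On the Exact Inverse Spectrum Problem of Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the axial quasi-normal modes of a spherically symmetric, non-rotating star determine its interior. Existing reconstructions rely on WKB theory or on parametrized fits. We derive an exact quantization rule and use it to prove two uniqueness theorems. First, for stars with $P\le\rho$, the mass, the radius and the usual spectrum of one multipole $l\ge2$ determine the metric and the equation of state up to the central pressure. Any $\lfloor l/2\rfloor$ modes may be omitted. Second, every star has a further infinite string of modes along an oblique ray, which for ordinary neutron stars lies beyond the branch cut. Any tail of this string determines the whole star, including its mass and radius. The density only has to be bounded, so phase transitions and arbitrary surface profiles are covered. We also give a convergence result for fits to finitely many inexact modes.

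## I. Introduction

The equation of state in the core of a neutron star is still unknown, and the oscillations of the star are among the few probes that reach this region. The simplest relativistic setting is that of axial perturbations of a static fluid sphere [2,3]. They obey a single wave equation, whose quasi-normal modes (QNMs) are the axial $w$-modes [4,5]. In this work we ask whether two different stars can share these frequencies.

The inverse problem has been approached in several ways. The equation of state can be recovered from a whole sequence of stars, using masses and radii [6] or masses and QNMs [7]. For a single star, Tsui, Leung and Wu fitted a parametrized mass profile to a few modes [8]. Völkel and Kokkotas [1] inverted a Bohr-Sommerfeld rule. Given the mass $M$ and radius $R$, they obtained approximations to the potential, to $g_{00}$, and to one linear relation between central pressure and central density. Suvorov [9] argued that the axial spectrum identifies the star. However, he defines isospectrality as equality of the potentials and uses their dependence on $l$, so the step from frequencies to potentials is not made. To our knowledge it has remained open.

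Resonances are known to determine compactly supported potentials on the half-line [10], and there are results for perturbations of some solvable backgrounds [11]. These proofs factorize an entire or meromorphic Jost function. They do not apply to a star, because the Schwarzschild tail produces a branch cut [12]. Modes could be lost through the cut, and the remaining ones might then be too few.

We control this loss with two new ingredients: a sign rule for the zeros of the cut strength, and an inequality between the star and the black hole of the same mass. This makes the reconstruction of [1] exact and extends it to the full equation of state (Theorem 1). Following the spectrum across the cut removes the need to know $M$ and $R$ (Theorem 2).

Section II derives the quantization rule. Sections III and IV apply it to the direct and inverse problems. The main theorems are in Sec. V, followed by a discussion in Sec. VI and conclusions in Sec. VII. The longer derivations are in the appendix. We use $G=c=1$.

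## II. The Exact Quantization Rule

We write the metric as $ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$. A *star* is a solution of

$$\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{d\nu}{dr}=\frac{m+4\pi r^3P}{r(r-2m)},\qquad \frac{dP}{dr}=-(\rho+P)\frac{d\nu}{dr},\tag{1}$$

with $m(0)=0$, $2m<r$, bounded measurable $\rho\ge0$ and continuous $P\ge0$. Its radius $R$ is the upper end of the support of $\rho$. For $r\ge R$ we have $P=0$ and the Schwarzschild metric of mass $M>0$.

The tortoise coordinate obeys $dr^*=e^{\lambda-\nu}dr$ and equals $r+2M\ln(r/2M-1)$ outside. We put $R^*=r^*(R)$ and $\mathcal R=R^*-r^*(0)$, the tortoise radius of [1]. A prime denotes $d/dr^*$, and $W[\psi_1,\psi_2]=\psi_1\psi_2'-\psi_1'\psi_2$.

Fix $l\ge2$ and let $L=l(l+1)$, $\mu=L-2$ and $k=i\omega$. Axial perturbations with time dependence $e^{-i\omega t}$ satisfy

$$\psi''=(k^2+V)\psi,\qquad V=e^{2\nu}\Big(\frac{L}{r^2}-\frac{6m}{r^3}+4\pi(\rho-P)\Big).\tag{2}$$

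Equation (1) implies $V=r(1/r)''+\mu e^{2\nu}/r^2$. Hence $\xi=r\psi$ obeys

$$(r^{-2}\xi')'=r^{-2}\big(k^2+\mu e^{2\nu}r^{-2}\big)\xi.\tag{3}$$

We need four solutions. Unless stated otherwise they are evaluated at $r=R$.

- The regular solution $\phi$ of the star behaves as $x^{l+1}$ at the center, where $x=r^*-r^*(0)$. It is entire in $k^2$.
- The outgoing exterior solution $f$ is defined for $-\pi<\arg\omega\le\pi$ by $f\sim e^{kr^*}$ as $r\to\infty$ with $-\pi<\arg\omega+\arg r<2\pi$. It is unique and analytic in $\omega$ [13].
- For $\operatorname{Re}k\ge0$, the solution $g(\omega)=f(\omega e^{i\pi})$ behaves as $e^{-kr^*}$ at infinity, so $W[f,g]=-2k$.
- The solution $\chi$ belongs to the black hole of mass $M$ and behaves as $e^{kr^*}$ at the horizon.

The QNMs are the zeros of $F=W[f,\phi]$, always counted with multiplicity. Those with $-\pi/2\le\arg\omega<0$ form the **standard spectrum**. It consists of the usual modes, one from each mirror pair. Those with $-\pi<\arg\omega<0$ form the **extended spectrum**, which also contains the modes reached by continuing through the cut at $\arg\omega=-\pi/2$.

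Let $\tilde F=W[g,\phi]$. Multiplying (3) by $\bar\xi$ and integrating shows that $\tilde F$ and $W[g,\chi]$ do not vanish for $\operatorname{Re}k>0$. For real $k=\sigma>0$, (3) makes $r\phi$ and $r\chi$ positive and increasing, and $rg$ positive and decreasing. Both Wronskians are then positive.

The symbol $\simeq$ means that the ratio tends to one as $|k|\to\infty$, uniformly in every sector $|\arg k|\le\pi/2-\delta$. Appendix A gives

$$|\phi|\le C(1+|k|)^{-l-1}e^{\mathcal R|\operatorname{Re}k|},\qquad |\phi'|\le C(1+|k|)^{-l}e^{\mathcal R|\operatorname{Re}k|},\tag{4}$$

and, with $c_l=(2l+1)!!$,

$$\phi\simeq\tfrac12c_lk^{-l-1}e^{k\mathcal R},\qquad \tilde F\simeq c_lk^{-l}e^{k(\mathcal R-R^*)},\qquad \chi\simeq e^{kR^*},\qquad W[g,\chi]\simeq2k.\tag{5}$$

### A. Outline of the Derivation

Any four solutions satisfy

$$W[f,\phi]\,W[g,\chi]-W[f,\chi]\,W[g,\phi]=W[f,g]\,W[\phi,\chi].\tag{6}$$

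For $\operatorname{Re}k>0$ this gives

$$F=\tilde F\,(\kappa+\beta),\qquad \kappa=\frac{W[f,\chi]}{W[g,\chi]},\qquad \beta=\frac{2k\,W[\chi,\phi]}{W[g,\chi]\,\tilde F}.\tag{7}$$

The exact quantization rule is therefore $\kappa+\beta=0$. The function $\kappa$ depends only on $M\omega$ and $l$. The interior enters through $\beta$. With the logarithmic derivatives $w=\phi'/\phi$ and $w_B=\chi'/\chi$ at the surface,

$$\beta\simeq e^{2kR^*}\,\frac{w-w_B}{2k},\qquad w\simeq w_B\simeq k.\tag{8}$$

On the cut, $k=\sigma>0$, the function $\beta$ is real. Since $W[f,g]$ is real there, $\operatorname{Im}f=q\,g$ with $q=\operatorname{Im}\kappa$. This $q$ is half the cut strength of [12]. A dot will denote $d/d\sigma$.

**Lemma 1.** *(a) $\kappa\simeq2i\,e^{4\pi iMk}$. (b) The function $q$ has finitely many zeros in each bounded part of $(0,\infty)$, and $\kappa\,\dot q>0$ at each of them.*

**Lemma 2.** *If $P\le\rho$, then $\beta(\sigma)>0$ for all $\sigma>0$. Moreover, for every $\epsilon>0$ we have $\beta(\sigma)\ge e^{2(R^*-\epsilon)\sigma}$ for large $\sigma$.*

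**Lemma 3.** *Take two configurations of mass $M$, each a star or the black hole, that are vacuum for $r>R$. If their logarithmic derivatives at $R$ differ by an exponentially small amount along a ray in $0<\arg k<\pi/2$, the configurations coincide in a layer below $R$. If two stars have $w_1\equiv w_2$, they coincide.*

Lemma 1 is proved in Appendices B and C, and Lemma 2 in Appendix D. Lemma 3 is proved in Sec. IV B, independently of everything else.

## III. Direct Spectrum Problem

### A. The Two Strings of Modes

Define $b$ and $\gamma\in(0,\pi)$ by

$$b=R^*-2\pi iM=-|b|\,e^{i\gamma}.\tag{9}$$

This is the complex tortoise distance from the Schwarzschild singularity to the stellar surface.

**Proposition 1.** *Consider a closed sector in $-\pi<\arg\omega<\pi$ whose edges are not $\arg\omega=0$ or $\arg\omega=-\gamma$. For every star, the number of modes in the sector with $1\le|\omega|\le t$ is $Dt/\pi+o(t)$. Here $D$ receives the contribution $\mathcal R$ if the sector contains $\arg\omega=0$, the contribution $|b|$ if it contains $\arg\omega=-\gamma$, and no other.*

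*Proof.* The function $h=e^{-k(\mathcal R+R^*)}W[\chi,\phi]$ is bounded for $\operatorname{Re}k>0$, and $h\simeq\frac12c_lk^{-l-1}(w-w_B)$. It cannot vanish identically or decay exponentially, since Lemma 3 would then give a vacuum layer below $R$. The half-plane theorem of Appendix A and (8) therefore show that

$$t^{-1}\ln\big|e^{-2tkR^*}\beta(tk)\big|\to0\quad\text{in }L^1_{\rm loc}(\operatorname{Re}k>0).\tag{10}$$

By Lemma 1(a), $e^{-2kR^*}\kappa\simeq2ie^{-2kb}$.

Now consider the subharmonic functions $v_t(\omega)=t^{-1}\ln|e^{-it\omega R^*}F(t\omega)|$. They are locally bounded above, uniformly for large $t$. This follows from (4) and (A2) for $\arg\omega>-\gamma$, and from (7) in the lower half-plane.

In the upper half-plane, $v_t\to\mathcal R\operatorname{Im}\omega$ by (5). In the lower half-plane, one of the two terms in (7) dominates exponentially on each side of the ray $\arg\omega=-\gamma$. So, locally in measure,

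$$v_t\to\mathcal R|\operatorname{Im}\omega|+2\max\{0,\operatorname{Im}(b\omega)\}\qquad(\operatorname{Im}\omega<0).\tag{11}$$

By compactness of subharmonic families [14, Thm. 4.1.9], the convergence holds in $L^1_{\rm loc}$ on all of $-\pi<\arg\omega<\pi$. The Laplacians therefore converge as measures.

The Laplacian of $v_t$ is $2\pi/t$ times the counting measure of the points $\omega_n/t$. The limit is harmonic except on the two rays, where its normal derivative jumps by $2\mathcal R$ and $2|b|$. Summing over dyadic annuli gives the claim. ∎

### B. General Implications

The first string consists of the familiar $w$-modes, with mean spacing $\pi/\mathcal R$. We call the second the **oblique string**. Its direction and density depend only on $M$ and $R$.

The coordinate $R^*$ vanishes at $R=R_c\approx2.557M$. For $R>R_c$ we have $\gamma>\pi/2$, and the oblique string lies beyond the cut. For $R<R_c$ it lies in the standard spectrum.

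The same holds for $R=R_c$. In that case $\beta\to0$ by (8), while $|\kappa|\ge2-o(1)$ for $\operatorname{Re}\omega\le0$ near the cut. All but finitely many modes of the string then have $\operatorname{Re}\omega>0$.

## IV. Inverse Spectrum Problem

### A. Inverting the Quantization Rule

If $M$ and $R$ are known, so is $f$. Each QNM then gives one linear condition on the unknown pair $(\phi,\phi')$. We show that these conditions suffice.

**Proposition 2.** *Take a star with $P\le\rho$. Let $A$ and $B$ be entire in $k^2$ and real for real $k^2$, and let them obey the bounds (4) in place of $\phi$ and $\phi'$. Suppose that $fB-f'A$ vanishes at all but at most $\lfloor l/2\rfloor$ modes of the standard spectrum. Then $(A,B)$ is a constant multiple of $(\phi,\phi')$.*

*Proof.* Put $\Delta=\phi B-\phi'A$. This function is even, real and entire, and

$$|\Delta|\le C(1+|k|)^{-2l-1}e^{2\mathcal R|\operatorname{Re}k|}.\tag{12}$$

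We have

$$f\Delta=\phi\,(fB-f'A)-AF,\qquad f'\Delta=\phi'(fB-f'A)-BF.\tag{13}$$

Since $f$ and $f'$ have no common zero, $\Delta$ vanishes at the given modes with at least their multiplicity.

It suffices to prove $\Delta\equiv0$. Indeed, $(A,B)$ is then an entire multiple of $(\phi,\phi')$. The multiplier is bounded, because (A1) gives $|k\phi|+|\phi'|\ge c|k|^{-l}e^{\mathcal R|\operatorname{Re}k|}$ for large $k$, and so it is constant.

If $R\le R_c$, the oblique string gives $\Delta$ a positive density of zeros in a sector inside $\operatorname{Re}k>0$. The half-plane theorem then forces $\Delta\equiv0$. From now on let $R>R_c$.

*Step 1: the function $\Phi$.* Consider $\Phi=\omega^{2l}F\tilde F$ in the quadrant $0\le\arg k\le\pi/2$. Its zeros are exactly the standard modes. It has three further properties.

1. For $\omega>0$ it equals $\omega^{2l}|F|^2>0$. It tends to $c_l^2$ as $\omega\to\infty$, by (A1) and (A2).
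2. It has a positive limit as $k\to0$ in the quadrant, by (A3).
3. It obeys $|\Phi|\le Ce^{2\mathcal R\operatorname{Re}k}$, by (4) and (A2). In the open quadrant, $t^{-1}\ln|\Phi(tk)|\to2\mathcal R\operatorname{Re}k$ in $L^1_{\rm loc}$, by (5) and (11).

*Step 2: the phase on the cut.* For $k=\sigma>0$ we have $\Phi=(-1)^l\sigma^{2l}\tilde F^2(\kappa+\beta)$. Write $\kappa+\beta=\varrho e^{i\theta}$ with real-analytic $\varrho$ and $\theta$, where $\varrho$ may change sign at a mode on the cut. By property 2 we can fix $\theta(0^+)=0$. Then $\varrho$ has the sign $(-1)^l$ near $\sigma=0$.

As $\sigma\to\infty$, $\kappa$ stays bounded, while $\beta\to\infty$ by Lemma 2 and $R^*>0$. So $\theta$ is bounded and has a limit $\theta_\infty$. Let $\varepsilon=0$ for even $l$ and $\varepsilon=1$ for odd $l$. We claim that

$$\theta_\infty\ge-\varepsilon\pi.\tag{14}$$

Since $q=\varrho\sin\theta$, the integer $j=\lfloor\theta/\pi\rfloor$ is constant between zeros of $q$. At a zero with $\dot q>0$, Lemmas 1(b) and 2 give $\kappa+\beta>0$. There $\dot\theta=\dot q/(\kappa+\beta)>0$, so $j$ increases by one. At a zero with $\dot q<0$, $j$ decreases by at most one. The two kinds of zeros alternate. Hence $j$ never decreases from one interval with $q>0$ to the next.

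On the first such interval, $j\ge-\varepsilon$. If $q>0$ near $\sigma=0$, then $j=-\varepsilon$ there. Otherwise $j\ge-1$ initially, and the first zero raises it. By Lemma 1(a), intervals with $q>0$ occur at arbitrarily large $\sigma$. This proves (14).

*Step 3: removing the cut.* For $\operatorname{Im}k>0$ define the Omnès function [15]

$$\Omega(k)=\exp\Big[\frac2\pi\int_0^\infty\theta(s)\Big(\frac{s}{s^2-k^2}-\frac{s}{s^2+1}\Big)ds\Big].\tag{15}$$

Its argument is the Poisson integral of the odd extension of $\theta$. It extends continuously and without zeros to $k=\sigma>0$, where its phase is $\theta$. On the imaginary axis it is positive, and

$$\Omega(i\omega)=\omega^{-2\theta_\infty/\pi+o(1)}\le\omega^{2\varepsilon+o(1)}\qquad(\omega\to\infty).\tag{16}$$

Because $\theta$ is bounded, we also have

$$\big|\ln|\Omega|\big|\le C\ln(2+|k|)+C\,|\ln\operatorname{Im}k|\qquad(|k|\ge1).\tag{17}$$

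The quotient $\Pi=\Phi/\Omega$ is real on both edges of the quadrant. By reflection it extends to an even analytic function on $k\ne0$. Its argument tends to zero as $k\to0$, so the origin is a removable singularity and not a zero.

Thus $\Pi$ is entire, and its zeros are the standard modes and their reflections in the two axes. Averaging $\ln|\Pi|$ over unit discs and using (17) shows that $\Pi$ has exponential type.

*Step 4: conclusion.* Let $T$ be the even real polynomial that vanishes at the omitted modes and their reflections. Its degree is at most $4\lfloor l/2\rfloor=2l-2\varepsilon$. Then $H=T\Delta/\Pi$ is entire. As an entire quotient of functions of exponential type, it has exponential type [16]. By (12), (16) and property 1,

$$|H(i\omega)|\le\omega^{(2l-2\varepsilon)-(2l+1)+2\varepsilon+o(1)}=\omega^{-1+o(1)}.\tag{18}$$

The Phragmén-Lindelöf principle now gives $|H|\le Ce^{c|\operatorname{Re}k|}$. Suppose $H\not\equiv0$. By (12), (17) and property 3, its exponent $\tau$ in the half-plane theorem satisfies $\tau\le0$. So $H$ is bounded, hence constant, and (18) makes it zero. This contradiction shows that $\Delta\equiv0$. ∎

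### B. Recovering $P(r)$ and $\nu(r)$

*Proof of Lemma 3.* In the depth $y=R^*-r^*$, the function $-w$ is the Weyl function of (2). The center is a limit-point end, because $L>3/4$.

We use the local Borg-Marchenko theorem [17]. It states that two real, locally integrable potentials agree almost everywhere on $(0,\epsilon)$ if their Weyl functions differ by $O(e^{-2\epsilon\operatorname{Re}k})$ along a ray with non-real $k^2$. Here $\epsilon$ must not exceed the length of either interval.

It remains to recover the star from $V(y)$. As in [9], we feed the potential back into the structure equations, but a single $l$ is enough. Solving (2) for the density gives

$$4\pi\rho=4\pi P+e^{-2\nu}V(y)-\frac{L}{r^2}+\frac{6m}{r^3}.\tag{19}$$

Together with (1) and $dr/dy=-e^\nu\sqrt{1-2m/r}$, this is a closed system for $(r,m,\nu,P)$ as functions of $y$. Its right-hand side is locally bounded and measurable in $y$, and locally Lipschitz in the unknowns while $r>\max(0,2m)$. The initial values are $\big(R,M,\tfrac12\ln(1-2M/R),0\big)$.

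The solution is therefore unique wherever the potentials agree. If $w_1\equiv w_2$, the two solutions agree until $r=0$ is reached. ∎

## V. Results

Two stars are called identical if $M$, $R$, $\nu$, $m$ and $P$ agree, and $\rho$ agrees almost everywhere. Their curves $(\rho(r),P(r))$ then give the same equation of state up to the central pressure, including all density jumps.

### A. Reconstruction from the Standard Spectrum

**Theorem 1.** *Let two stars with $P\le\rho$ have the same mass and radius. Suppose that, for one $l\ge2$, each has at most $\lfloor l/2\rfloor$ modes in its standard spectrum that the other does not share. Then the stars are identical.*

*Proof.* Label the stars so that $\mathcal R_2\le\mathcal R_1$. Proposition 2 applies to the first star with $(A,B)=(\phi_2,\phi_2')$. Hence $w_1\equiv w_2$, and Lemma 3 completes the proof. ∎

The proof also gives an exact reconstruction procedure.

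1. Read $\mathcal R$ off the density of the first string.
2. Solve the linear equations $fB=f'A$ at the modes, within the class (4). By Proposition 2, every non-zero solution gives $w=B/A$.
3. Obtain $V(y)$ from $w$ by the Gelfand-Levitan equation [18].
4. Integrate (1) and (19) inwards.

### B. Reconstruction without Mass and Radius

**Theorem 2.** *Take any two stars and one $l\ge2$. Let $\Sigma$ be an open sector of the lower half-plane that contains the oblique ray of the first star. Suppose that their extended spectra in $\Sigma$ agree, apart from $o(t)$ modes with $1\le|\omega|\le t$. Then the stars are identical. In particular, the extended spectrum with any finite set of modes removed determines $M$, $R$ and the equation of state.*

*Proof.* Apply Proposition 1 in arbitrarily narrow sectors around the ray. It shows that both stars have the same $\gamma$ and $|b|$. By (9),

$$M=\frac{|b|\sin\gamma}{2\pi},\qquad R^*=-|b|\cos\gamma.\tag{20}$$

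So the masses agree. The radii agree too, since $R^*$ increases with $R$.

The two stars now share $f$. By (13), $\Delta=\phi_1\phi_2'-\phi_1'\phi_2$ vanishes at all common modes, and these have positive density in a sector inside $\operatorname{Re}k>0$. Also $|\Delta|\le Ce^{(\mathcal R_1+\mathcal R_2)|\operatorname{Re}k|}$. The half-plane theorem gives $\Delta\equiv0$, and Lemma 3 applies. ∎

No energy condition is used here. For $R\le R_c$ the oblique string lies in the standard spectrum.

### C. Finitely Many Modes

**Corollary.** *Let $S$ be a star with $P\le\rho$. Let $S_n$ be stars with the same $M$ and $R$, with $\mathcal R_n\to\mathcal R$, and with $\rho_n$, $P_n$ and $e^{2\lambda_n}$ uniformly bounded. Suppose that $S_n$ reproduces the standard modes of $S$ with $|\omega|\le n$ up to errors that tend to zero. Then $m_n$, $\nu_n$ and $P_n$ converge uniformly to $m$, $\nu$ and $P$. If the densities are non-increasing in $r$, then $\rho_n\to\rho$ at every point of continuity of $\rho$.*

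*Proof.* By (1), the functions $m_n$, $\nu_n$ and $P_n$ are uniformly Lipschitz. Every subsequence has a further subsequence along which they converge uniformly and $\rho_n$ converges weak-\*. Since (1) is linear in $\rho$, the limit is a star $S_\infty$ that is vacuum for $r>R$.

The estimate (A1) holds uniformly in $n$, and the coefficients of (3) converge locally uniformly. So $(\phi_n,\phi_n')$ converges, locally uniformly in $k$, to the values $(A,B)$ at $r=R$ of the regular solution of $S_\infty$. These values obey (4).

By Hurwitz's theorem, $fB-f'A$ vanishes at the standard modes of $S$. Proposition 2 and Lemma 3 give $S_\infty=S$, so the whole sequence converges.

For non-increasing densities, $m_n$ is a concave function of $r^3$. Derivatives of concave functions converge wherever the limit is differentiable. ∎

## VI. Discussion

### A. Direct Problem

The spacing $\pi/\mathcal R$ was obtained by WKB methods in [19,1], using a discontinuity of the potential or of one of its derivatives. Proposition 1 proves it, as a mean spacing, for every surface profile. It parallels the resonance count for compactly supported potentials [20].

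Lemma 1(a) rests on the Bessel approximation near $r=0$ of Motl and Neitzke [21]. On the cut it reproduces the known law $2q\approx4\cos4\pi M\sigma$ [22]. An oblique branch with a similar origin was recently derived for a black hole whose potential is truncated at large radius [23]. We are not aware of earlier statements of the stellar oblique string or of Lemmas 1(b) and 2.

### B. Inverse Problem

The condition $P\le\rho$ in Theorem 1 holds for every causal equation of state. Already for $l=2$ one mode may be omitted. This can be the fundamental mode, which the rule of [1] does not capture. The device of showing that a Wronskian has too many zeros is borrowed from inverse Sturm-Liouville theory [24].

The results have three limitations.

- For $R>R_c$, Theorem 2 uses modes beyond the cut, which are not directly visible in a ringdown signal. We have not shown that the standard spectrum alone fixes $M$ and $R$ in this range.
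- The corollary gives no rate of convergence.
- Polar modes and rotation are not treated.

## VII. Conclusions

With $M$ and $R$ given, as in [1], the standard axial spectrum of one multipole determines a star with $P\le\rho$ exactly, including its equation of state up to the central pressure. The extended spectrum contains an oblique string, and any tail of that string determines the star with no further input. Quantitative stability estimates are the natural next step.

## Appendix

### A. Standard Estimates

**Regular solutions.** Consider $d^2\psi/ds^2=\big(k^2+\ell(\ell+1)/s^2+Q\big)\psi$ on a bounded interval $(0,s_0]$, with $\ell>-1/2$ and $sQ$ integrable. Volterra iteration [25,26], which does not require $Q$ to be real, shows that the solution behaving as $s^{\ell+1}$ obeys

$$\Big|\psi-\Gamma(\ell+\tfrac32)\Big(\frac2k\Big)^{\ell+\frac12}\sqrt s\,I_{\ell+\frac12}(ks)\Big|\le C\Big(\frac{s}{1+|k|s}\Big)^{\ell+1}e^{s|\operatorname{Re}k|}\int_0^s\frac{t\,|Q(t)|}{1+|k|t}\,dt.\tag{A1}$$

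The derivative of the difference obeys the same bound with the power $\ell$ in place of $\ell+1$.

For a star, $\nu-\nu(0)$ and $\lambda$ are $O(r^2)$. So $V-L/x^2$ is bounded, and (A1) applies with $\ell=l$.

**Jost solutions.** The exterior coordinate $r^*$ maps the upper half $r$-plane conformally onto the upper half-plane slit along $\{2\pi iM+t:t\le0\}$. The tip of the slit is $r=0$. Its lower edge is $0<r<2M$, and its upper edge is $r<0$.

For $0\le\gamma_1<\gamma$, the ray $R^*+e^{i\gamma_1}[0,\infty)$ misses the slit, and $V$ is integrable along it. The Volterra equation for $f$ on this ray converges when $\operatorname{Im}(\omega e^{i\gamma_1})\ge0$. For large $|k|$ it gives

$$f=e^{kR^*}\big(1+O(k^{-1})\big),\qquad f'=ke^{kR^*}\big(1+O(k^{-1})\big),\qquad -\gamma+\delta\le\arg\omega\le\pi.\tag{A2}$$

The same argument on real half-lines gives the corresponding estimates for $g$ and $\chi$ when $\operatorname{Re}k\ge0$. The functions $\chi$ and $\chi'$ are also bounded near $k=0$. Together with (A1), this yields (4), (5) and (8).

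For small $k$ and $R^*>0$, use the rays $\gamma_1=0$ and $\gamma_1=\pi/2$, and replace the exponential by the Riccati-Hankel function. After weighting with $|e^{kr^*}|(1+|kr^*|^{-1})^l$, the Volterra kernel is bounded by $C|r^*|$, uniformly in $k$ [26]. The remaining potential is $V-L/r^{*2}=O(|r^*|^{-3}\ln|r^*|)$. Dominated convergence gives

$$(-k)^lf\to(2l-1)!!\,f_s\qquad(k\to0,\ -\pi/2\le\arg\omega\le\pi),\tag{A3}$$

and likewise for $f'$. Here $f_s\sim r^{-l}$ is the decaying static solution. By (3), $W[f_s,\phi]>0$ at $k=0$. Hence $\omega^{2l}F\tilde F$ has a positive limit.

**Half-plane theorem** [14, Sec. 16.1]. Let $h\not\equiv0$ be analytic for $\operatorname{Re}k>0$, with $|h|\le Ce^{c\operatorname{Re}k}$. Then there is a finite $\tau\le c$ such that $|h|\le Ce^{\tau\operatorname{Re}k}$ and $t^{-1}\ln|h(tk)|\to\tau\operatorname{Re}k$ in $L^1_{\rm loc}$. Since the limit is harmonic, $h$ has only $o(t)$ zeros with $1\le|k|\le t$ in any sector $|\arg k|\le\pi/2-\delta$.

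### B. Asymptotics of $\kappa$

In this subsection and the next we set $2M=1$ and work in the Schwarzschild geometry, where (2) reads

$$r^2(r-1)\psi_{rr}+r\psi_r-(Lr-3)\psi=\frac{k^2r^4}{r-1}\,\psi.\tag{B1}$$

Solutions are continued through the upper half $r$-plane. Put $z=r^*-i\pi=r+\ln(1-r)$, and

$$f_0=e^{-i\pi k}f,\qquad g_0=e^{i\pi k}g,\qquad \chi_0=e^{-i\pi k}\chi.$$

Then $f_0\sim e^{kz}$ as $r\to-\infty$, and $\chi_0\sim e^{kz}$ as $r\to1^-$. The half-line $r<0$ has $\arg z=\pi$, and the interval $0<r<1$ has $\arg z=-\pi$.

Let $u=r^3(1+O(r))$ be the solution analytic at $r=0$. Near this point, $z\approx-r^2/2$ and $V=3/(4z^2)+O(|z|^{-3/2})$. So (A1) with $\ell=1/2$ applies along straight segments from $z=0$. At any fixed point it gives

$$u=c\,k^{-1}z^{1/2}I_1(kz)+O\big(|k|^{-2}e^{|\operatorname{Re}kz|}\big),\qquad c\ne0,\tag{B2}$$

and $u'$ obeys the differentiated formula with one more power of $k$ in the error.

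Put $c_k=c\,(2\pi)^{-1/2}k^{-3/2}$. The asymptotics of $I_1$ give

- $u\simeq-ic_ke^{-kz}$ for $r<0$,
- $u\simeq ic_ke^{-kz}$ for $0<r<1$,
- $u\simeq c_ke^{kz}$ at a real $r$ so large that $\operatorname{Re}(kz)>0$ throughout the closed sector considered.

In these three regions we have $f_0\simeq e^{kz}$, $\chi_0\simeq e^{kz}$ and $g_0\simeq e^{-kz}$, respectively. Therefore

$$W[f_0,u]\simeq2ikc_k,\qquad W[u,\chi_0]\simeq2ikc_k,\qquad W[g_0,u]\simeq2kc_k.$$

Also $W[f_0,g_0]=-2k$ and $W[g_0,\chi_0]\simeq2k$. Inserting these into (6), with $u$ in place of $\phi$, gives $W[f_0,\chi_0]\simeq4ik$. Hence

$$\kappa=e^{2\pi ik}\,\frac{W[f_0,\chi_0]}{W[g_0,\chi_0]}\simeq2ie^{2\pi ik}.$$

This is Lemma 1(a). ∎

### C. Zeros of the Cut Strength

We bound the number of zeros of $q$ from above and from below, and find that the two bounds coincide.

*Two identities.* Inserting a Frobenius series into (B1) gives a second solution at $r=0$,

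$$\frac1r+\frac\mu3+\frac{L\mu}{12}r+\frac{L^2\mu}{36}r^2+\dots+\Lambda\,u\ln r,\qquad \Lambda=\frac{k^2-k_s^2}{4},\qquad k_s=\frac{L\mu}{6}.$$

The integer $k_s$ corresponds to the algebraically special frequency [27].

Let $k=\sigma>0$. On $r<0$ we have $V>0$, so $f_0$ is positive and increasing in $z$. Its coefficient $\alpha(\sigma)$ of $1/r$ is therefore real and non-zero. On $0<r<1$, only the logarithm produces an imaginary part:

$$\operatorname{Im}f_0=-\pi\alpha\Lambda\,u.$$

Define $Y(k)=W[u,\chi_0(k)]$. The Frobenius series of $\chi$ at the horizon has at most simple poles, at $2k=-1,-2,\dots$. So $\hat\chi=\chi/\Gamma(1+2k)$ and $\hat Y=Y/\Gamma(1+2k)$ are entire.

Put $K=W[f,\chi]=e^{2\pi i\sigma}W[f_0,\chi_0]$, and note that $W[f,\chi(-\sigma)]=W[f_0,\chi_0(-\sigma)]$. Taking imaginary parts gives

$$\operatorname{Im}\big(e^{-2\pi i\sigma}K\big)=-\pi\alpha\Lambda\,Y(\sigma),\tag{C1}$$

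$$q\,W[g,\hat\chi(-\sigma)]=-\pi\alpha\Lambda\,\hat Y(-\sigma).\tag{C2}$$

At $k=k_s$, substitution shows that $(\mu+3/r)e^{-k_sr^*}$ solves (B1). This is a Frobenius solution with exponent $-k_s$ at the horizon and no logarithm. The pole of $\chi(k)$ at $k=-k_s$ is thus absent, and $\hat\chi(-k_s)\equiv0$.

The simple zero of $\Lambda$ therefore cancels from (C2). Every zero of $q$ is a zero of $\hat Y(-\sigma)$ of at least the same order.

*Upper bound.* On $0<r<1$,

$$2k\,u=Y(k)\,\chi_0(-k)-Y(-k)\,\chi_0(k).$$

Let $u_+$ and $u_-$ be the continuations of $u$ to $r>1$ through the upper and lower half-planes. Under them $\chi_0(k)$ becomes $e^{\mp i\pi k}\chi(k)$. Using $\Gamma(1+2k)\Gamma(1-2k)=2\pi k/\sin2\pi k$, we find

$$W[u_+,u_-]=-2\pi i\,\hat Y(k)\hat Y(-k).$$

We evaluate the left-hand side at $r^*=0$, where $z=-i\pi$, using (B2) and $u_-(k)=\overline{u_+(\bar k)}$. Its leading term is a non-zero multiple of $\eta\,d\eta/ds$ at $s=\pi$, where $\eta=k^{-1}\sqrt s\,J_1(ks)$. Hence, for some $c'\ne0$,

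$$k^2\hat Y(k)\hat Y(-k)=c'\cos2\pi k+O\big(|k|^{-1/2}e^{2\pi|\operatorname{Im}k|}\big).\tag{C3}$$

Let $N>2k_s$ be a large integer. By Rouché's theorem, (C3) has $2N$ zeros in $|k|<N/2$ and none on the boundary. So $\hat Y$ has exactly $N-1$ zeros in this disc.

One of them is $k=0$. Indeed, for $k=0$ the coefficients of $u=\sum a_nr^n$ obey

$$(n-3)(n+1)a_n=[(n-1)(n-2)-L]\,a_{n-1}.$$

The series terminates, so $u$ is regular at the horizon and proportional to $\chi_0$.

Let $p$ be the number of distinct zeros of $Y$ in $(0,N/2)$. Then $q$ has at most $N-p-2$ zeros in $(0,N/2)$, counted with multiplicity.

*Lower bound.* Write $K=\varrho_Ke^{i\vartheta}$ with real-analytic $\varrho_K$ and $\vartheta$. By (C1), $\vartheta-2\pi\sigma$ is a multiple of $\pi$ at no more than $p+1$ points of $(0,N/2)$, and not at $N/2$.

For small $\sigma$ it lies in some interval $(j\pi,(j+1)\pi)$. Thus $\vartheta<(j+2)\pi$ for small $\sigma$, whereas

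$$\vartheta(N/2)>(j-p-1+N)\pi.$$

So $\vartheta$ reaches each of the $N-p-2$ levels $(j+2)\pi,\dots,(j+N-p-1)\pi$. At the first arrival at each level, $\dot\vartheta\ge0$, and $\operatorname{Im}K=q\,W[g,\chi]$ vanishes.

These points exhaust the upper bound. They are therefore all the zeros of $q$ in $(0,N/2)$, and they are simple. Simplicity gives $\varrho_K\dot\vartheta\ne0$, so $\dot\vartheta>0$. At each zero,

$$\kappa\,\dot q=\frac{\varrho_K^2\,\dot\vartheta}{W[g,\chi]^2}>0.$$

Since $N$ is arbitrarily large, Lemma 1(b) follows. ∎

### D. Comparison with the Black Hole

Put $\mathcal B=re^{\nu-\lambda}$ and $\mathcal K=e^{\nu+\lambda}(m+4\pi r^3P)$. By (1), $e^{\nu+\lambda}$ is non-decreasing and hence at most one. Moreover,

$$\frac{d\mathcal B}{dr}=e^{\nu+\lambda}\big[1-4\pi r^2(\rho-P)\big]\le1,\qquad \frac{d\mathcal K}{dr}=4\pi r^2e^{\nu+\lambda}(\rho+3P)\ge0.$$

Integrating inwards from the surface gives $\mathcal B\ge r-2M$ and $\mathcal K<M$ for $r<R$.

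In both geometries introduce the coordinate $\zeta=\int_{r^*}^{R^*}r^{-2}dr^*$, which runs from $0$ to $\infty$. In the star,

$$\frac{dr}{d\zeta}=-r\mathcal B,\qquad \frac{d\nu}{d\zeta}=-\mathcal K.$$

The black hole obeys the same equations with $\mathcal B=r-2M$ and $\mathcal K=M$, and has the same initial values. At equal $\zeta>0$ we therefore have $r\le r_B$ and $\nu>\nu_B$.

Let $k=\sigma>0$, and let $\xi\propto r\phi$ and $\xi_B\propto r_B\chi$ both equal one at $\zeta=0$. Multiplying (3) by $\xi$ and integrating gives

$$R^{-2}\Big(w+\frac{r'(R)}{R}\Big)=\mathcal E[\xi]\equiv\int_0^\infty\Big[r^{-4}\Big(\frac{d\xi}{d\zeta}\Big)^2+\big(\sigma^2+\mu e^{2\nu}r^{-2}\big)\xi^2\Big]d\zeta.$$

The same identity holds for $w_B$, $\xi_B$ and the corresponding functional $\mathcal E_B$, with the same $r'(R)$.

The coefficients of $\mathcal E_B$ are bounded above and below by positive constants. Its minimizer among functions equal to one at $\zeta=0$ is thus the decaying solution $\xi_B$. Consequently

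$$\frac{w-w_B}{R^2}\ge\mathcal E[\xi]-\mathcal E_B[\xi]\ge\mu\int_0^\infty\Big(\frac{e^{2\nu}}{r^2}-\frac{e^{2\nu_B}}{r_B^2}\Big)\xi^2\,d\zeta>0.$$

Since $W[\chi,\phi]=\chi\phi\,(w-w_B)$, equation (7) gives $\beta>0$.

By (A1), $\xi\ge c\,e^{-\epsilon\sigma/2}$ for large $\sigma$ in a surface layer of tortoise depth $\epsilon/2$, for any small $\epsilon>0$. The integral is therefore at least $c_\epsilon e^{-\epsilon\sigma}$ with $c_\epsilon>0$. Together with (8), this proves Lemma 2. ∎
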